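\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\aleq}{\lesssim}
\newcommand{\ageq}{\gtrsim}
\newcommand{\aeq}{\approx}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\laps}[1]{(-\Delta)^{\frac{#1}{2}}}

\title{Gagliardo and Triebel-Lizorkin Seminorms via Young's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazke, Schikorra and Yung compared the Gagliardo seminorm of $\dot W^{s,p}(\R^N)$ with the Triebel-Lizorkin seminorms of $\dot F^s_{p,p}$ and $\dot F^s_{p,2}$, with explicit dependence on $s\in(0,1)$. We give a short proof of their theorems. The classical Littlewood-Paley inequality expresses the Gagliardo seminorm, uniformly in $s$, through a convolution of two sequences on $\Z$. The upper and lower bounds then follow together from Young's inequality and its reverse, without duality or interpolation. The Bourgain--Brezis--Mironescu convergence theorem on $\R^N$ follows without commutator estimates.
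\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Previous results}
Fix $N\geq 1$ and $p\in(1,\infty)$. On a measurable set $\Omega\subset\R^N$, the Gagliardo seminorm of order $s\in(0,1)$ is
\[
[f]_{\dot W^{s,p}(\Omega)}=\brac{\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy}^{\frac1p}.
\]
We omit the domain when it is $\R^N$, and $H^{1,p}$ denotes the space of $f\in L^p$ with $\nabla f\in L^p$. Bourgain, Brezis and Mironescu \cite{BBM} proved that on smooth bounded domains $(1-s)^{1/p}[f]_{\dot W^{s,p}(\Omega)}$ tends to a multiple of $\|\nabla f\|_{L^p(\Omega)}$ as $s\to1$. They also proved a compactness theorem for sequences along which this quantity stays bounded.

For fixed $s$, the Gagliardo seminorm on $\R^N$ is equivalent to the Triebel-Lizorkin seminorm of $\dot F^s_{p,p}$, whereas $\|\nabla f\|_{L^p}$ is equivalent to that of $\dot F^1_{p,2}$; the definitions are in Section~\ref{s:prelim}. Brazke, Schikorra and Yung \cite{BSY} explained this change of the second index by finding how the constants depend on $s$. Their main results are Theorems~\ref{th:pp}--\ref{th:sob} and Corollary~\ref{co:conv} below. This note gives a shorter proof of all four.

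We know of two earlier proofs. In \cite{BSY} the upper bounds for $[f]_{\dot W^{s,p}}$ are obtained case by case, following Gu and Yung \cite{GY}, who adapt \cite[Chapter V.5]{Stein}. The lower bounds are deduced from them by a duality theorem for Triebel-Lizorkin spaces, vector-valued singular integrals, and the asymptotics of the constant in the fractional Laplacian. Dughayshim \cite{Dug} extended this scheme to mixed-norm seminorms. The second proof is due to Dom\'inguez and Milman \cite{DM}, who work with $K$-functionals and with interpolation and extrapolation theorems in which all parameters are tracked. Their method also covers differences of fractional order, which we do not consider.

\subsection{The comparison with $\dot F^s_{p,p}$}
Put
\[
\gamma_q(s):=\frac{1}{s^{1/q}}+\frac{1}{(1-s)^{1/q}}.
\]
The constants in $\aleq$ and $\aeq$ depend only on $N$, $p$ and the fixed Littlewood-Paley kernel. In particular they never depend on $s$, $r$ or $t$. The three theorems are stated in \cite{BSY} for Schwartz functions. We allow any $f\in L^p$, with seminorms taking values in $[0,\infty]$.

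\begin{theorem}[{\cite[Theorem 1.2]{BSY}}]\label{th:pp}
For all $s\in(0,1)$ and $f\in L^p$,
\begin{align*}
\gamma_2(s)\,[f]_{\dot F^s_{p,p}}&\aleq[f]_{\dot W^{s,p}}\aleq\gamma_p(s)\,[f]_{\dot F^s_{p,p}}&&\text{if }1<p\leq2,\\
\gamma_p(s)\,[f]_{\dot F^s_{p,p}}&\aleq[f]_{\dot W^{s,p}}\aleq\gamma_2(s)\,[f]_{\dot F^s_{p,p}}&&\text{if }2\leq p<\infty.
\end{align*}
\end{theorem}

\subsection{The comparison with $\dot F^s_{p,2}$}
In the two bounds above that involve $\gamma_2$, one may use $\gamma_p$ instead by passing to $\dot F^s_{p,2}$.

\begin{theorem}[{\cite[Theorem 1.5]{BSY}}]\label{th:p2}
For all $s\in(0,1)$ and $f\in L^p$,
\begin{align*}
\gamma_p(s)\,[f]_{\dot F^s_{p,2}}&\aleq[f]_{\dot W^{s,p}}&&\text{if }1<p\leq2,\\
[f]_{\dot W^{s,p}}&\aleq\gamma_p(s)\,[f]_{\dot F^s_{p,2}}&&\text{if }2\leq p<\infty.
\end{align*}
\end{theorem}

If the order of smoothness is allowed to change, there are bounds in both directions for every $p$.

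\begin{theorem}[{\cite[Theorem 1.6]{BSY}}]\label{th:sob}
Let $f\in L^p$.
\begin{enumerate}
\item If $0\leq r<s<t\leq1$, then
\begin{equation}\label{eq:sob1}
[f]_{\dot W^{s,p}}\aleq(s-r)^{-\frac1p}[f]_{\dot F^r_{p,2}}+(t-s)^{-\frac1p}[f]_{\dot F^t_{p,2}}.
\end{equation}
\item If $\Lambda>1$, $1-\frac1{2\Lambda}\leq s<1$ and $0\leq r\leq1-\Lambda(1-s)$, then
\begin{equation}\label{eq:sob2}
[f]_{\dot F^r_{p,2}}\aleq\|f\|_{L^p}+\brac{\frac{\Lambda}{\Lambda-1}}^{\frac12}(1-s)^{\frac1p}[f]_{\dot W^{s,p}}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The Bourgain--Brezis--Mironescu convergence theorem on $\R^N$}

\begin{corollary}[{\cite[Corollary 1.9]{BSY}}]\label{co:conv}
Suppose that $f_n\in\Sw(\R^N)$ converge weakly to $f$ in $L^p$, that $s_n\in(0,1)$ increase to $1$, and that
\[
M:=\sup_n\brac{\|f_n\|_{L^p}+(1-s_n)^{\frac1p}[f_n]_{\dot W^{s_n,p}}}<\infty.
\]
Then $f\in H^{1,p}$ and $\|f\|_{L^p}+\|\nabla f\|_{L^p}\aleq M$. For every compact $K\subset\R^N$,
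\[
\|\laps{t}(f_n-f)\|_{L^p(K)}\to0\quad(0\leq t<1),\qquad[f_n-f]_{\dot W^{t,p}(K)}\to0\quad(0<t<1).
\]
\end{corollary}

\subsection{A two-sided estimate, and its relation to earlier work}
Our proof rests on a description of the Gagliardo seminorm that loses nothing in $s$.

\begin{theorem}\label{th:formula}
Let $s\in(0,1)$ and $f\in L^p$, and set $w_i:=\min\{2^{is},2^{-i(1-s)}\}$ and $a_j(x):=2^{js}|\Delta_jf(x)|$ for $i,j\in\Z$. Then
\begin{equation}\label{eq:formula}
[f]_{\dot W^{s,p}}^p\aeq\int_{\R^N}\sum_{k\in\Z}\Big(\sum_{i+j=k}w_i^2\,a_j(x)^2\Big)^{\frac p2}dx.
\end{equation}
\end{theorem}

The integrand is a power of the $\ell^{p/2}$-(quasi)norm of the convolution $w^2*a(x)^2$, and $\|w\|_{\ell^q}\aeq\gamma_q(s)$. The six inequalities of Theorems~\ref{th:pp} and~\ref{th:p2} are just the elementary bounds for the norm of a convolution. The only substantial theorem we use is the Littlewood-Paley inequality for $\|u\|_{L^p}$ and $\|\nabla u\|_{L^p}$, in which $s$ does not appear.

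The ingredients have a history. The bound $\aleq$ in \eqref{eq:formula} is essentially \cite[Lemma 4.2]{BSY}. The quantity $A_k$ of Section~\ref{s:formula} is the usual ``realization'' of the modulus of smoothness in approximation theory, see \cite{KT}, and square functions were used to estimate such moduli in \cite{DDT}. In the interpolation language of \cite{Mil,DM}, both $A_k$ and the square function $G_k$ below are equivalent to $K$-functionals, and the monotonicity used in Section~\ref{s:sob} is that of $K(t)/t$. Formula \eqref{eq:formula} can therefore also be derived from interpolation theory, and we claim no priority for the formula itself. Our contribution is the route. We prove both halves of \eqref{eq:formula} directly in two short lemmas, and then use its symmetry in $w$ and $a$ to read off all the bounds at once.

Section~\ref{s:prelim} fixes notation. Sections~\ref{s:formula} and~\ref{s:young} contain the complete proof of Theorems~\ref{th:pp} and~\ref{th:p2}. Theorem~\ref{th:sob} is proved in Section~\ref{s:sob} and Corollary~\ref{co:conv} in Section~\ref{s:conv}. Appendix~\ref{s:clarkson}, which is not needed elsewhere, shows that for $s\geq\frac12$ Theorem~\ref{th:pp} does not even require the Littlewood-Paley inequality.

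\section{Preliminaries}\label{s:prelim}
We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\R^N)}$. For $q\in\{2,p\}$ we will use the geometric sums
\begin{equation}\label{eq:geom}
\sum_{k\geq0}2^{-k\varepsilon q}\aeq\sum_{k\geq1}2^{-k\varepsilon q}\aeq\frac1\varepsilon,\qquad0<\varepsilon\leq1.
\end{equation}

\subsection{Littlewood-Paley projections}
For a kernel $\psi$ write $\psi_k(x):=2^{kN}\psi(2^kx)$. As in \cite{BSY}, fix a real even $\varphi\in\Sw(\R^N)$ whose Fourier transform equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Thus $\int\varphi=1$. Put
\[
S_kf:=\varphi_k*f,\qquad\Delta_j:=S_j-S_{j-1}.
\]
These operators commute and are uniformly bounded on $L^p$. The symbol of $\Delta_j$ is supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, so
\begin{equation}\label{eq:supp}
S_k\Delta_j=\Delta_j\quad\text{if }j\leq k-1,\qquad S_k\Delta_j=0\quad\text{if }j\geq k+2.
\end{equation}

\subsection{Triebel-Lizorkin seminorms}
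For $f\in L^p$ let
\[
[f]_{\dot F^s_{p,q}}:=\Big\|\Big(\sum_{j\in\Z}2^{jsq}|\Delta_jf|^q\Big)^{\frac1q}\Big\|_p .
\]
The following is textbook material; see \cite[Section 6.1]{GraC}, \cite[Section 1.3]{GraM} or \cite[Section 5.2.3]{Tri}.

\begin{lemma}[Littlewood-Paley]\label{la:LP}
We have $\|u\|_p\aeq[u]_{\dot F^0_{p,2}}$ for $u\in L^p$, and $\|\nabla u\|_p\aeq[u]_{\dot F^1_{p,2}}$ for $u\in H^{1,p}$.
\end{lemma}

\section{The two-sided estimate: Proof of Theorem~\ref{th:formula}}\label{s:formula}
For $f\in L^p$ and $k\in\Z$ define a number and a function,
\[
A_k=A_k(f):=\|f-S_kf\|_p+2^{-k}\|\nabla S_kf\|_p,\qquad
G_k:=\Big(\sum_{j\in\Z}\min\{1,2^{j-k}\}^2\,|\Delta_jf|^2\Big)^{\frac12}.
\]

\begin{lemma}\label{la:A}
For $s\in(0,1)$ we have $[f]_{\dot W^{s,p}}^p\aeq\sum_{k\in\Z}2^{ksp}A_k^p$.
\end{lemma}

\begin{proof}
Let $\omega(h):=\|f(\cdot-h)-f\|_p$, so that $[f]^p_{\dot W^{s,p}}=\int\omega(h)^p|h|^{-N-sp}\,dh$. Splitting $f=(f-S_kf)+S_kf$ gives
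\begin{equation}\label{eq:omega}
\omega(h)\leq2\|f-S_kf\|_p+|h|\,\|\nabla S_kf\|_p\leq2A_k\qquad\text{for }|h|\leq2^{-k}.
\end{equation}
Integrating over the shells $2^{-k-1}<|h|\leq2^{-k}$ proves $\aleq$.

Conversely, since $\int\varphi=1$ and $\int\nabla\varphi=0$,
\[
S_kf-f=\int\varphi_k(h)\big(f(\cdot-h)-f\big)\,dh,\qquad
2^{-k}\nabla S_kf=\int(\nabla\varphi)_k(h)\big(f(\cdot-h)-f\big)\,dh.
\]
With $\Phi:=|\varphi|+|\nabla\varphi|$, the inequalities of Minkowski and H\"older give $A_k^p\aleq\int\Phi_k(h)\,\omega(h)^p\,dh$. Now multiply by $2^{ksp}$ and sum over $k$. Since $|y|^{N+sp}\Phi(y)\aleq\min\{|y|,|y|^{-1}\}$ uniformly in $s$,
\[
\sum_{k\in\Z}2^{ksp}\Phi_k(h)=|h|^{-N-sp}\sum_{k\in\Z}|2^kh|^{N+sp}\,\Phi(2^kh)\aleq|h|^{-N-sp},
\]
which proves $\ageq$.
\end{proof}

\begin{lemma}\label{la:G}
We have $A_k\aeq\|G_k\|_p$, uniformly in $k\in\Z$.
\end{lemma}

\begin{proof}
Lemma~\ref{la:LP}, applied to $f-S_kf\in L^p$ and to $S_kf\in H^{1,p}$, says that
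\[
A_k\aeq\Big\|\Big(\sum_j|u_j|^2\Big)^{\frac12}\Big\|_p+\Big\|\Big(\sum_j|v_j|^2\Big)^{\frac12}\Big\|_p,
\qquad u_j:=\Delta_jf-S_k\Delta_jf,\quad v_j:=2^{j-k}S_k\Delta_jf.
\]
From $\Delta_jf=u_j+2^{k-j}v_j$ we get $\min\{1,2^{j-k}\}|\Delta_jf|\leq|u_j|+|v_j|$, hence $\|G_k\|_p\aleq A_k$.

If $j\notin\{k,k+1\}$, then by \eqref{eq:supp} one of $u_j$, $v_j$ is zero and the other equals $\min\{1,2^{j-k}\}\Delta_jf$. For the two remaining indices, $\|u_j\|_p+\|v_j\|_p\aleq\|\Delta_jf\|_p\leq\|G_k\|_p$. Hence $A_k\aleq\|G_k\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
The two lemmas give
\begin{equation}\label{eq:WG}
[f]_{\dot W^{s,p}}^p\aeq\int_{\R^N}\sum_{k\in\Z}\big(2^{ks}G_k(x)\big)^p\,dx.
\end{equation}
This is \eqref{eq:formula}, because $2^{ks}\min\{1,2^{j-k}\}=w_{k-j}\,2^{js}$.
\end{proof}

\section{The upper and lower bounds in Theorems~\ref{th:pp} and~\ref{th:p2}}\label{s:young}
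The next lemma is Young's inequality $\ell^1*\ell^{p/2}\subset\ell^{p/2}$, its reverse for $p\leq2$, and a trivial bound in the opposite direction.

\begin{lemma}\label{la:young}
For nonnegative sequences $w,a$ on $\Z$ let $Q:=\big(\sum_k(\sum_{i+j=k}w_i^2a_j^2)^{p/2}\big)^{1/p}$. If $p\geq2$, then
\[
Q\geq\|w\|_{\ell^p}\|a\|_{\ell^p},\qquad Q\leq\|w\|_{\ell^p}\|a\|_{\ell^2},\qquad Q\leq\|w\|_{\ell^2}\|a\|_{\ell^p}.
\]
If $p\leq2$, all three inequalities are reversed.
\end{lemma}

\begin{proof}
Let $p\geq2$. The first inequality follows from $(\sum x_j)^{p/2}\geq\sum x_j^{p/2}$ for $x_j\geq0$. The second is Minkowski's inequality:
\[
Q^2=\Big\|\sum_ja_j^2\,w^2_{\,\cdot\,-j}\Big\|_{\ell^{p/2}}\leq\sum_ja_j^2\,\|w^2\|_{\ell^{p/2}}=\|a\|_{\ell^2}^2\|w\|_{\ell^p}^2.
\]
The third is the second with $w$ and $a$ interchanged. When $p/2\leq1$, both inequalities just used hold in the opposite direction, since all terms are nonnegative.
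\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:pp} and~\ref{th:p2}]
Take $w$ and $a(x)$ from Theorem~\ref{th:formula}. By \eqref{eq:geom}, for $q\in\{2,p\}$,
\[
\|w\|_{\ell^q}=\Big(\sum_{i\leq0}2^{isq}+\sum_{i\geq1}2^{-i(1-s)q}\Big)^{\frac1q}\aeq\gamma_q(s).
\]
Apply Lemma~\ref{la:young} at each $x$ and take $L^p$-norms. The $L^p$-norm of $Q$ is comparable to $[f]_{\dot W^{s,p}}$ by \eqref{eq:formula}, and that of $\|a(x)\|_{\ell^q}$ is $[f]_{\dot F^s_{p,q}}$. For $p\geq2$ we obtain
\[
[f]_{\dot W^{s,p}}\ageq\gamma_p(s)[f]_{\dot F^s_{p,p}},\qquad
[f]_{\dot W^{s,p}}\aleq\gamma_p(s)[f]_{\dot F^s_{p,2}},\qquad
[f]_{\dot W^{s,p}}\aleq\gamma_2(s)[f]_{\dot F^s_{p,p}},
\]
and for $p\leq2$ the three reverse inequalities.
\end{proof}

\section{The Sobolev estimates: Proof of Theorem~\ref{th:sob}}\label{s:sob}

\begin{proof}[Proof of \eqref{eq:sob1}]
For $\sigma\in[0,1]$ we have $\min\{1,2^{j-k}\}\leq2^{(j-k)\sigma}$, so $\|G_k\|_p\leq2^{-k\sigma}[f]_{\dot F^\sigma_{p,2}}$. Insert this into \eqref{eq:WG}, with $\sigma=r$ for $k\leq0$ and $\sigma=t$ for $k\geq1$, and sum using \eqref{eq:geom}.
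\end{proof}

\begin{proof}[Proof of \eqref{eq:sob2}]
Let $E:=(\sum_k2^{ksp}G_k^p)^{1/p}$, so that $\|E\|_p\aeq[f]_{\dot W^{s,p}}$ by \eqref{eq:WG}. The functions $2^kG_k=(\sum_j\min\{4^k,4^j\}|\Delta_jf|^2)^{1/2}$ are nondecreasing in $k$. Hence $E^p\geq(2^kG_k)^p\sum_{l\geq k}2^{-l(1-s)p}$, and \eqref{eq:geom} gives the pointwise bound
\begin{equation}\label{eq:mono}
2^{ks}G_k\aleq(1-s)^{\frac1p}E\qquad\text{for all }k\in\Z,\ s\in(0,1).
\end{equation}
Let $0\leq r<s$. Since $G_k^2\geq\sum_{j\leq k}4^{j-k}|\Delta_jf|^2$, we have
\[
\sum_{j\geq0}4^{jr}|\Delta_jf|^2\sum_{k\geq j}4^{-(k-j)(1-r)}\leq\sum_{k\geq0}4^{kr}G_k^2\aleq(1-s)^{\frac2p}E^2\sum_{k\geq0}4^{-k(s-r)}.
\]
By \eqref{eq:geom} this means
\[
\sum_{j\geq0}4^{jr}|\Delta_jf|^2\aleq\frac{1-r}{s-r}\,(1-s)^{\frac2p}E^2.
\]
The indices $j<0$ contribute at most $[f]_{\dot F^0_{p,2}}\aleq\|f\|_p$ to $[f]_{\dot F^r_{p,2}}$. Therefore
\[
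[f]_{\dot F^r_{p,2}}\aleq\|f\|_p+\brac{\frac{1-r}{s-r}}^{\frac12}(1-s)^{\frac1p}[f]_{\dot W^{s,p}}.
\]
Finally, $r\leq1-\Lambda(1-s)$ implies $r<s$ and $\frac{1-r}{s-r}=1+\frac{1-s}{s-r}\leq\frac{\Lambda}{\Lambda-1}$.
\end{proof}

\section{Convergence as $s\to1$: Proof of Corollary~\ref{co:conv}}\label{s:conv}

\begin{proof}
By Lemma~\ref{la:G} and \eqref{eq:mono}, $A_k(f_n)\aleq2^{-ks_n}M$ for all $k$ and $n$. Each $A_k$ is a continuous seminorm on $L^p$, so it is weakly lower semicontinuous. Thus $A_k(f)\aleq2^{-k}M$, and likewise $\|f\|_p\leq M$. It follows that $S_kf\to f$ in $L^p$ as $k\to\infty$, while $\|\nabla S_kf\|_p\aleq M$. Since $L^p$ is reflexive, $f\in H^{1,p}$ and $\|\nabla f\|_p\aleq M$.

Put $g_n:=f_n-f$ and fix $0\leq t<\sigma<1$. After discarding finitely many $n$ we have $s_n\geq\sigma$, so
\begin{equation}\label{eq:gn}
\|g_n\|_p\leq2M,\qquad A_k(g_n)\aleq2^{-k\sigma}M\quad\text{for }k\geq0.
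\end{equation}
Fix $k\geq0$. Since $\varphi_k\in L^{p'}$ and $g_n\rightharpoonup0$, the functions $S_kg_n$ are uniformly bounded and tend to zero pointwise. Hence, for every compact $K$,
\[
\limsup_{n\to\infty}\|g_n\|_{L^p(K)}\leq\limsup_{n\to\infty}\|g_n-S_kg_n\|_p\aleq2^{-k\sigma}M.
\]
Letting $k\to\infty$ shows $g_n\to0$ in $L^p_{loc}$, which is the case $t=0$.

Now let $t>0$ and $\rho_n(h):=\|g_n(\cdot-h)-g_n\|_{L^p(K)}$. We have just seen that $\rho_n(h)\to0$ for each $h$. By \eqref{eq:omega} and \eqref{eq:gn}, $\rho_n(h)\aleq M\min\{1,|h|^\sigma\}$. Recall that for $0<t<1$
\[
\laps{t}g=c_{N,t}\int_{\R^N}\frac{g-g(\cdot-h)}{|h|^{N+t}}\,dh.
\]
This holds for Schwartz functions \cite[Proposition 3.3]{DPV}, and by density for $g\in H^{1,p}$, with the integral converging in $L^p$. Consequently
\[
\|\laps{t}g_n\|_{L^p(K)}\leq c_{N,t}\int_{\R^N}\frac{\rho_n(h)}{|h|^{N+t}}\,dh,\qquad
[g_n]_{\dot W^{t,p}(K)}^p\leq\int_{\R^N}\frac{\rho_n(h)^p}{|h|^{N+tp}}\,dh.
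\]
Both integrals tend to zero by dominated convergence.
\end{proof}

\appendix
\section{An elementary proof of Theorem~\ref{th:pp} when $s\geq\frac12$}\label{s:clarkson}
In the range relevant to Corollary~\ref{co:conv}, Theorem~\ref{th:pp} also follows from the $L^p$-substitutes for the parallelogram law. For $u,v$ in any $L^p$-space with $p\geq2$,
\begin{equation}\label{eq:clarkson}
\Big\|\frac{u+v}2\Big\|^p+\Big\|\frac{u-v}2\Big\|^p\leq\frac{\|u\|^p+\|v\|^p}2,\qquad
\frac{\|u\|^2+\|v\|^2}2\leq\Big\|\frac{u+v}2\Big\|^2+(p-1)\Big\|\frac{u-v}2\Big\|^2.
\end{equation}
Both inequalities are reversed for $1<p\leq2$; see \cite{Cla} for the first and \cite{BCL} for the second. The idea of applying such inequalities to consecutive differences comes from the work of Ditzian \cite{Dit} and Ditzian--Prymak \cite{DP} on sharp Marchaud and Jackson inequalities. We apply them once, in the space that defines the Gagliardo seminorm.

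\begin{proof}[Second proof of Theorem~\ref{th:pp} for $s\in[\frac12,1)$ and $f\in\Sw(\R^N)$]
In $L^p(\R^{2N},|h|^{-N-sp}\,dx\,dh)$ consider
\[
u(x,h):=f(x+h)-f(x),\qquad v(x,h):=f(x)-f(x-h).
\]
Then $\|u\|=\|v\|=[f]_{\dot W^{s,p}}=:W<\infty$. Rescaling $h$ shows that $\|u+v\|=2^sW$. Put $V:=\|u-v\|$. For $p\geq2$, \eqref{eq:clarkson} reads
\[
(V/2)^p\leq\big(1-2^{-(1-s)p}\big)W^p,\qquad\big(1-4^{-(1-s)}\big)W^2\leq(p-1)(V/2)^2.
\]
Thus $\gamma_p(s)V\aleq W\aleq\gamma_2(s)V$, and both bounds are reversed for $p\leq2$.

It remains to recall why $V\aeq[f]_{\dot F^s_{p,p}}$ uniformly for $s\in[\frac12,1)$. Write $D_hf:=f(\cdot+h)-2f+f(\cdot-h)$, so that $V^p=\int\|D_hf\|_p^p\,|h|^{-N-sp}\,dh$. The kernel $\eta:=\varphi-\varphi_{-1}$ is even and has integral zero, so $\Delta_jf=\frac12\int\eta_j(h)D_hf\,dh$. The second half of the proof of Lemma~\ref{la:A}, with $\Phi=|\eta|$, now gives $[f]_{\dot F^s_{p,p}}\aleq V$.

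Conversely, $f=\sum_j\Delta_jf$ in $L^p$, and $\|\nabla^2\Delta_jf\|_p=\|\nabla^2S_{j+1}\Delta_jf\|_p\aleq4^j\|\Delta_jf\|_p$. So for $|h|\leq2^{-k}$,
\[
2^{ks}\|D_hf\|_p\aleq2^{ks}\sum_j\min\{1,4^{j-k}\}\|\Delta_jf\|_p\leq\sum_j2^{-\frac{|k-j|}2}\,2^{js}\|\Delta_jf\|_p .
\]
Integrating over dyadic shells and using $\ell^1*\ell^p\subset\ell^p$ gives $V\aleq[f]_{\dot F^s_{p,p}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} K.~Ball, E.~A. Carlen and E.~H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{BSY} D.~Brazke, A.~Schikorra and P.-L. Yung, \emph{Bourgain--Brezis--Mironescu convergence via Triebel-Lizorkin spaces}, Calc. Var. Partial Differential Equations 62 (2023), Paper No.~41. Numbering refers to arXiv:2109.04159.

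\bibitem{Cla} J.~A. Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc. 40 (1936), 396--414.

\bibitem{DDT} F.~Dai, Z.~Ditzian and S.~Tikhonov, \emph{Sharp Jackson inequalities}, J. Approx. Theory 151 (2008), 86--112.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{Dit} Z.~Ditzian, \emph{On the Marchaud-type inequality}, Proc. Amer. Math. Soc. 103 (1988), 198--202.

\bibitem{DP} Z.~Ditzian and A.~Prymak, \emph{Convexity, moduli of smoothness and a Jackson-type inequality}, Acta Math. Hungar. 130 (2011), 254--285; arXiv:1403.3632.

\bibitem{DM} O.~Dom\'inguez and M.~Milman, \emph{Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae for fractional Sobolev spaces via interpolation and extrapolation}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2111.06297.

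\bibitem{Dug} A.~Dughayshim, \emph{Asymptotic behaviour of fractional seminorms}, arXiv:2408.16894.

\bibitem{GraC} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New York, 2014.

\bibitem{GraM} L.~Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Springer, New York, 2014.

\bibitem{GY} Q.~Gu and P.-L. Yung, \emph{A new formula for the $L^p$ norm}, J. Funct. Anal. 281 (2021), 109075; arXiv:2102.09657.

\bibitem{KT} Yu.~Kolomoitsev and S.~Tikhonov, \emph{Properties of moduli of smoothness in $L_p(\R^d)$}, J. Approx. Theory 257 (2020), 105423; arXiv:1907.12788.

\bibitem{Mil} M.~Milman, \emph{Notes on limits of Sobolev spaces and the continuity of interpolation scales}, Trans. Amer. Math. Soc. 357 (2005), 3425--3442.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

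\end{thebibliography}

\end{document}
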